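\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\bo}{{\rm O}}
\newcommand{\so}{{\rm o}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\lune}[1]{\mathbb{L}^{n}_{#1}}

\begin{document}

\title{Spherical $n$-lunes: a short proof of P\'olya's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Freitas and Salavessa on P\'olya's conjecture for lunes of angle $\pi/p$ in $\Se^n$. A single estimate for the counting function reduces the conjecture to a linear inequality, and leaves five numerical comparisons to be made by hand. The argument allows $p$ to be real, lowers the sufficient condition $p\geq n-1$ to $p\geq\max\{2,(n+2)/4\}$, and shows that every lune of angle smaller than $\pi$ satisfies the conjecture eventually. We also give short proofs of the accompanying theorems on the spectrum, on periodic billiard orbits and on two-term asymptotics, the last of these now with a bounded remainder.
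\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

For $n\geq2$, write the points of $\R^{n+1}=\R^{n-1}\times\mathbb{C}$ as $(w,\rho e^{i\phi})$. The $n$-lune of angle $\theta\in(0,2\pi]$ is the domain of the unit sphere $\Se^n$ given by
\[
\lune{\theta}=\left\{(w,\rho e^{i\phi}):\ |w|<1,\ \rho=\sqrt{1-|w|^2},\ 0<\phi<\theta\right\}.
\]
We denote by $0<\lambda_1\leq\lambda_2\leq\dots$ the eigenvalues of the problem
\[
\Delta u+\lambda u=0\ \mbox{ in }\lune{\theta},\qquad u=0\ \mbox{ on }\partial\lune{\theta},
\]
where $\Delta$ is the Laplace--Beltrami operator. When dealing with eigenvalues we take $\theta=\pi/p$, with $p\geq1$ a real number unless stated otherwise.

Let $\omega_n$ be the volume of the unit ball in $\R^n$. Since $|\lune{\pi/p}|=|\Se^n|/(2p)$ and $\omega_n|\Se^n|=2(2\pi)^n/n!$, the leading term in Weyl's law for $\lambda_k$ is
\[
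\frac{4\pi^2k^{2/n}}{\big(\omega_n|\lune{\pi/p}|\big)^{2/n}}=(n!\,p\,k)^{2/n}.
\]
By analogy with the Euclidean problem~\cite{poly}, the lune is said to satisfy P\'olya's conjecture if
\begin{equation}\label{polya}
\lambda_k\geq(n!\,p\,k)^{2/n}
\end{equation}
for all $k\in\N$, and to do so eventually if~\eqref{polya} holds for all large $k$.

For the hemisphere, where $p=1$, the conjecture is true in dimension two~\cite{bb}, but Freitas, Mao and Salavessa showed that in each higher dimension~\eqref{polya} fails infinitely often~\cite{fms}. The tiling argument of~\cite{fs1}, which produces thin domains satisfying the conjecture out of one that does so eventually, can then not start from the hemisphere. In~\cite{fs2}, Freitas and Salavessa proved that thin lunes nevertheless satisfy~\eqref{polya}, and that the angle required for this is of order $1/n$.

Our purpose is to give a simpler proof of that result, which is contained in Theorem~\ref{D} below. The other four principal statements of~\cite{fs2} also have short proofs, and so we prove all five, keeping their original letters. The first concerns the geodesic billiard, whose periodic orbits govern the second term in Weyl's law~\cite{sava}.

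\begin{thmx}[Periodic orbits]\label{A}
The equatorial billiard trajectory on $\lune{\theta}$ has period two. If $\theta=m\pi/q$ with $m,q\in\N$ coprime, every other trajectory is periodic, with minimal period $2q$ and length $2m\pi$. If $\theta/\pi$ is irrational, no other trajectory is periodic.
\end{thmx}

For integer $p$ the distinct eigenvalues are the numbers $K(K+n-1)$ with $K=p,p+1,\dots$. The orders $k$ for which $\lambda_k=K(K+n-1)$ form an interval $k_-\leq k\leq k_+$, called the $K$-chain, and the second term in the asymptotics depends on the position of $k$ in it.

\begin{thmx}[Two-term asymptotics]\label{B}
Let $p\in\N$. Then, as $k\to\infty$,
\[
\lambda_k=(n!\,p\,k)^{2/n}+c(p,k)\,k^{1/n}+\bo(1),\qquad
c(p,k)=(n!\,p)^{1/n}\left(p+1-2\,\frac{k-k_-}{k_+-k_-}\right).
\]
Along each chain $c(p,k)$ decreases from $(n!\,p)^{1/n}(p+1)$ at $k_-$ to $(n!\,p)^{1/n}(p-1)$ at $k_+$.
\end{thmx}

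\begin{remark}
The remainder obtained in~\cite[Theorem~B]{fs2} is $\so(k^{1/n})$.
\end{remark}

In~\cite[Corollary~C]{fs2} these two theorems are combined with the two-term Weyl law for domains with corners, to show that~\eqref{polya} holds eventually when $p>1$ is an integer or is irrational. We use none of these results, and instead prove the following explicit bound.

\begin{thmx}[P\'olya's inequality for large orders]\label{C}
Let $p\geq1$, and write $\lambda_k=K(K+n-1)$ with $K>0$. Then
\begin{equation}\label{linear}
\lambda_k-(n!\,p\,k)^{2/n}\geq(p-1)K-\frac{(n-p)^2}{4}+\frac{n(n-2)}{12}.
\end{equation}
In particular, every lune of angle smaller than $\pi$ satisfies P\'olya's conjecture eventually.
\end{thmx}

By Theorem~\ref{B}, the coefficient $p-1$ cannot be improved when $p$ is an integer. Evaluating the right-hand side of~\eqref{linear} at the bottom of the spectrum leads to the main result.

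\begin{thmx}[P\'olya's inequality for all orders]\label{D}
Let $n\geq2$ and $p\geq1$.
\begin{enumerate}[{\rm 1)}]
\item If $p\geq\max\{2,(n+2)/4\}$, then $\lune{\pi/p}$ satisfies P\'olya's conjecture.
\item If $3\leq n\leq8$ and $p\in\N$, then $\lune{\pi/p}$ satisfies the conjecture if and only if $p\geq2$.
\item If $p\leq\beta n$, where $\beta=\frac12\big(\sqrt{1+4e^{-2}}-1\big)\approx0.120754$, then the conjecture fails.
\end{enumerate}
\end{thmx}

\begin{remark}
In~\cite[Theorem~D]{fs2} the number $p$ is an integer, and the hypothesis in 1) is $n\geq9$ and $p\geq n-1$. That paper also computes the optimal integer threshold for each $n\leq50$, a separate result which we do not address.
\end{remark}

The only information about lunes that enters the proofs of Theorems~\ref{B}--\ref{D} is the following description of the spectrum. Here $|\alpha|=\alpha_1+\dots+\alpha_{n-1}$.

\begin{thmx}[Lune eigenvalues]\label{E}
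For $p\geq1$, the Dirichlet eigenvalues of $\lune{\pi/p}$, counted with multiplicity, are
\begin{equation}\label{spectrum}
K(K+n-1),\qquad K=jp+|\alpha|,\qquad(j,\alpha)\in\N\times\N_0^{n-1}.
\end{equation}
If $p\in\N$, then $K$ ranges over the integers $K\geq p$, and $K(K+n-1)$ has multiplicity
\[
\sum_{s=0}^{\lfloor K/p\rfloor-1}\binom{sp+r+n-2}{n-2},\qquad r=K\bmod p.
\]
\end{thmx}

\begin{remark}
We claim no novelty for~\eqref{spectrum}. It is due to Gromes for $n=2$~\cite{gr}, and for integer $p$ it is derived in~\cite{fs2} from Hilbert--Poincar\'e series, by the method of B\'erard and Besson~\cite{bb}. Spectra of higher-dimensional lunes of arbitrary angle are used in the physics literature -- see~\cite[Section~6]{ad} and, for $n=3$, \cite[Section~2]{dow}.
\end{remark}

Section~\ref{sec:bill} deals with billiards and is independent of the rest of the paper. The spectrum is determined in Section~\ref{sec:eig}, and Theorems~\ref{C} and~\ref{D} are proved in Section~\ref{sec:polya}. These two sections make up the whole proof of the main result. Theorem~\ref{B} is proved in Section~\ref{sec:asym}.

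The simplification comes from the order in which the estimates are made. The counting function is a sum of rising factorials, and in~\cite{fs2} each term of this sum is compared with an increment of $[K(K+n-1)]^{n/2}$. The resulting inequality in two variables requires a monotonicity lemma in $p$, a further estimate at $p=n-1$, and polynomial computations in each dimension up to eight. We first bound the whole sum by the power $n/2$ of a monic quadratic in $K$. Only then do we compare it with the eigenvalue, at which point the exponents and the quadratic terms cancel.

The tools themselves are known. The bound~\eqref{amgm} is equivalent to the upper bound for the rising factorial in~\cite[Lemma~A.1]{fms}, and both it and the Hermite--Hadamard inequality are used in~\cite{fs2}. The closest argument to our Lemma~\ref{key} is in the work of Freitas and Salavessa on geodesic balls~\cite[Section~4]{fs3}. There~\eqref{amgm} is derived in the same way, and serves to bound multiplicities of spherical harmonics by integrals of a convex function of the same form as ours. The proof of Theorem~\ref{E} adapts the classical argument for orthogonal polynomials on the ball~\cite{dx}, and that of Theorem~\ref{A} is the usual unfolding, as in~\cite{fs2}, carried out in the angular variable alone. Everything we need from these sources is proved below.

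\section{Billiards on lunes}\label{sec:bill}

\subsection{Definitions}
A billiard trajectory follows geodesics at unit speed and is reflected at the faces $\phi=0$ and $\phi=\theta$. As in~\cite{fs2}, trajectories which meet the polar sphere $\rho=0$ are excluded. A period is a number of geodesic segments after which both position and direction repeat. The equatorial trajectory is the one on which $w\equiv0$; it is orthogonal to all the meridians $\phi=\mathrm{const}$.

\subsection{Proof of Theorem~\ref{A}}
Extend one segment of the trajectory to a great circle $\gamma(t)=(w(t),\rho(t)e^{i\phi(t)})$. Since $\gamma''=-\gamma$, the last component equals $z_1\cos t+z_2\sin t$ for some $z_1,z_2\in\mathbb{C}$. These two numbers are linearly independent over $\R$, as otherwise the trajectory would run into the polar sphere with $\phi$ constant. The last component thus describes an ellipse around the origin, and $\phi$ extends to a smooth function on $\R$. After reversing and translating time if necessary, we have
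\begin{equation}\label{winding}
\phi'>0,\qquad\phi(0)=0,\qquad\phi(t+2\pi)=\phi(t)+2\pi.
\end{equation}
Define $t_j$ by $\phi(t_j)=j\theta$. The trajectory is then
\[
T(t)=\big(w(t),\rho(t)e^{i\psi(t)}\big),\qquad\psi(t)=\operatorname{dist}(\phi(t),2\theta\Z).
\]
Indeed, on $[t_j,t_{j+1}]$ this curve is the image of $\gamma$ under an isometry, while at $t_j$ the only change in the velocity is in the sign of $\psi'$, which is the law of reflection.

The curve $T$ leaves the face $\psi=0$ exactly at the times $t_{2\ell}$, so any period is even. Since $\rho=\sqrt{1-|w|^2}$ and the speed is one, its position and outgoing velocity at such a time determine, and are determined by, $w$ and $w'$. Furthermore, $w''=-w$ gives
\[
(w+iw')(t)=e^{-it}(w+iw')(0).
\]
If $w\equiv0$, the period is therefore two. Otherwise $2\ell$ is a period if and only if $t_{2\ell}\in2\pi\Z$, which by~\eqref{winding} means that $2\ell\theta\in2\pi\Z$. No $\ell\in\N$ satisfies this when $\theta/\pi$ is irrational. When $\theta=m\pi/q$ in lowest terms the smallest solution is $\ell=q$, and $t_{2q}=2m\pi$.\qed

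\section{The eigenvalues of $\lune{\pi/p}$}\label{sec:eig}

\subsection{Proof of Theorem~\ref{E}}
For $j\in\N$ let $h_j=\rho^{jp}\sin(jp\phi)$, which is a harmonic function of the last two variables on the sector $0<\phi<\pi/p$. The product $h_jw^\alpha$ is homogeneous of degree $K=jp+|\alpha|$, and its Euclidean Laplacian is $h_j\Delta_ww^\alpha$, where $\Delta_w$ is the Laplacian of $\R^{n-1}$. Writing the Laplacian of $\R^{n+1}$ in polar coordinates, we obtain on the lune
\begin{equation}\label{triangular}
-\Delta(h_jw^\alpha)=K(K+n-1)\,h_jw^\alpha-h_j\Delta_ww^\alpha.
\end{equation}
The function $h_jw^\alpha$ vanishes on the boundary, its gradient is bounded because $jp\geq1$, and its Laplacian is bounded by~\eqref{triangular}. It thus lies in the domain of the Dirichlet Laplacian.

Let $V_{j,\ell}$ be the span of the functions $h_jw^\alpha$ with $|\alpha|\leq\ell$, so that $V_{j,-1}=\{0\}$. For $\ell\geq0$, let $E_{j,\ell}$ be the $L^2$-orthogonal complement of $V_{j,\ell-1}$ in $V_{j,\ell}$. The spaces $V_{j,\ell}$ are invariant under $\Delta$ by~\eqref{triangular} and, since $\Delta$ is symmetric, so are the spaces $E_{j,\ell}$. On the other hand, for $K=jp+\ell$ the operator $\Delta+K(K+n-1)$ maps $V_{j,\ell}$ into $V_{j,\ell-1}$, and must therefore vanish on $E_{j,\ell}$. This yields one eigenfunction for each $\alpha$ with $|\alpha|=\ell$.

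In the coordinates $(w,\phi)$ the lune is $B\times(0,\pi/p)$, where $B$ is the unit ball of $\R^{n-1}$, and its volume element is $\dd w\dd\phi$. Hence the spaces $E_{j,\ell}$ are mutually orthogonal. If $f\in L^2$ is orthogonal to all of them, then for each $j$ the function
\[
w\mapsto(1-|w|^2)^{jp/2}\int_0^{\pi/p}f(w,\phi)\sin(jp\phi)\dd\phi
\]
is orthogonal in $L^2(B)$ to all polynomials, and so vanishes. As the functions $\sin(jp\phi)$ are complete in $L^2(0,\pi/p)$, we get $f=0$. This proves~\eqref{spectrum}.

Finally, there are $\binom{\ell+n-2}{n-2}$ multi-indices with $|\alpha|=\ell$. For integer $p$ and $K$, the non-negative values of $\ell=K-jp$ are the numbers $sp+r$ with $0\leq s\leq\lfloor K/p\rfloor-1$, which gives the multiplicities.\qed

\subsection{The counting function}
For real $K\geq p$, let $N(K)$ be the number of eigenvalues not exceeding $K(K+n-1)$, and let $J=\lfloor K/p\rfloor$. By~\eqref{spectrum},
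\begin{equation}\label{count}
N(K)=\sum_{j=1}^{J}\binom{\lfloor K-jp\rfloor+n-1}{n-1}.
\end{equation}
We centre the products appearing in these binomial coefficients by setting
\[
P(x)=\prod_{i=1}^{n-1}\left(x+i-\frac n2\right),\qquad x_j=K-jp+\frac n2,\qquad X=K+\frac{n-p}{2}.
\]
Removing the integer parts in~\eqref{count} gives
\begin{equation}\label{sum}
n!\,p\,N(K)\leq np\sum_{j=1}^{J}P(x_j),\qquad\mbox{with equality if }p,K\in\N.
\end{equation}
This is a midpoint sum: the points $x_j$ are the centres of adjacent intervals of length $p$, the rightmost of which ends at $x_1+p/2=X$.

\section{P\'olya's inequality on $\lune{\pi/p}$}\label{sec:polya}

\subsection{A bound for the counting function: proof of Theorem~\ref{C}}

\begin{lemma}\label{key}
Let $b=n(n-2)/12$. For all $K\geq p$ we have $n!\,p\,N(K)\leq(X^2-b)^{n/2}$.
\end{lemma}

\begin{proof}
The numbers $i-n/2$, $i=1,\dots,n-1$, are symmetric about zero, and the mean of their squares is $b$. For $x\geq n/2$, the inequality between the arithmetic and geometric means thus gives
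\begin{equation}\label{amgm}
P(x)^2=\prod_{i=1}^{n-1}\left[x^2-\left(i-\frac n2\right)^2\right]\leq(x^2-b)^{n-1}.
\end{equation}
Hence $P(x_j)\leq g(x_j)$, where
\[
g(x)=\left(\max\{x,\sqrt b\}^2-b\right)^{(n-1)/2}.
\]
The function $g$ is convex on $\R$: for $n=2$ it is $\max\{x,0\}$, and for $n\geq3$ it is a non-negative convex function raised to a power not smaller than one. Integrating $2g(x_j)\leq g(x_j-t)+g(x_j+t)$ over $0\leq t\leq p/2$, we see that $p\,g(x_j)$ is at most the integral of $g$ over $[x_j-p/2,x_j+p/2]$. Since $g\geq0$, it follows from~\eqref{sum} that
\[
n!\,p\,N(K)\leq n\int_{\sqrt b}^{X}(x^2-b)^{(n-1)/2}\dd x
\leq n\int_{\sqrt b}^{X}x\,(x^2-b)^{(n-2)/2}\dd x=(X^2-b)^{n/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
If $\lambda_k=K(K+n-1)$, then $K\geq p$ and $k\leq N(K)$. By Lemma~\ref{key},
\[
\lambda_k-(n!\,p\,k)^{2/n}\geq K(K+n-1)-\left(K+\frac{n-p}{2}\right)^2+b=(p-1)K-\frac{(n-p)^2}{4}+b.
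\]
For $p>1$ the right-hand side is positive once $K$ is large.
\end{proof}

\subsection{Proof of Theorem~\ref{D}}
1) Since $K\geq p$, the right-hand side of~\eqref{linear} is at least $Q(n)/12$, where
\[
Q(t)=9p^2+6(t-2)p-2t(t+1).
\]
This is a concave function of $t$, with $Q(0)=3p(3p-4)$ and $Q(4p-2)=p^2-4$. Both values are non-negative for $p\geq2$, and so $Q(n)\geq0$ whenever $n\leq4p-2$.

\smallskip
2) For $p=1$ and $n\geq3$ the first eigenvalue violates~\eqref{polya}, because
\[
\lambda_1^n=n^n<\prod_{i=1}^n i(n+1-i)=(n!)^2.
\]
For integer $p\geq2$ and $n\leq8$, part 1) applies unless $p=2$ and $n\in\{7,8\}$. When $p=2$, the right-hand side of~\eqref{linear} equals $K-(n-2)(n-3)/6$, which in these two dimensions is negative only for the five pairs $(n,K)$ listed below. In each case the required inequality $2\,n!\,N(K)\leq[K(K+n-1)]^{n/2}$ follows from~\eqref{count}:
\[
\renewcommand{\arraystretch}{1.25}
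\begin{array}{|c|c|r|l|}
\hline
(n,K)&N(K)&2\,n!\,N(K)&[K(K+n-1)]^{n/2}\\
\hline
(7,2)&1&10\,080&16^{7/2}=16\,384\\
(7,3)&7&70\,560&27^{7/2}>5\cdot27^3=98\,415\\
(8,2)&1&80\,640&18^4=104\,976\\
(8,3)&8&645\,120&30^4=810\,000\\
(8,4)&37&2\,983\,680&44^4=3\,748\,096\\
\hline
\end{array}
\]

\smallskip
3) We have $\beta(\beta+1)=e^{-2}$ and $e^n>n^n/n!$. Hence, for $1\leq p\leq\beta n$,
\[
\lambda_1=p(p+n-1)<\beta(\beta+1)n^2=(n/e)^2<(n!\,p)^{2/n},
\]
and~\eqref{polya} fails for $k=1$.\qed

\begin{remark}
For $p\in\N$ the Neumann eigenvalues $0=\mu_0<\mu_1\leq\dots$ satisfy the reverse inequality $\mu_k\leq(n!\,p\,k)^{2/n}$ in all dimensions. This is deduced in~\cite{fs2} by tiling, from the case of the hemisphere~\cite{blps,fms}, and it may also be seen directly. The polynomials $\rho^{jp}\cos(jp\phi)w^\alpha$ have zero normal derivative on both faces. Applied to them, the proof of Theorem~\ref{E} shows that the Neumann spectrum is~\eqref{spectrum} with $j\in\N_0$. If $\mu_k=K(K+n-1)$, there are thus at most $k$ pairs $(j,\alpha)$ with $jp+|\alpha|<K$. The map $(i,\alpha)\mapsto(\lfloor i/p\rfloor,\alpha)$ is at most $p$-to-one, and sends the $\binom{K+n-1}{n}$ points of $\N_0^n$ with $i+|\alpha|<K$ to such pairs. Therefore
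\[
(n!\,p\,k)^2\geq\prod_{i=0}^{n-1}(K+i)(K+n-1-i)\geq\mu_k^n.
\]
\end{remark}

\section{Two-term asymptotics: proof of Theorem~\ref{B}}\label{sec:asym}

Now $p$ and $K$ are integers, so that~\eqref{sum} is an equality. All implied constants depend only on $n$ and $p$. The polynomials
\[
npP(x)\qquad\mbox{and}\qquad(x+p/2)^n-(x-p/2)^n
\]
both have leading term $npx^{n-1}$ and no term in $x^{n-2}$. Their difference thus has degree at most $n-3$, and is zero if $n=2$. The sum of the second polynomial over $x_1,\dots,x_J$ telescopes to $X^n-(x_J-p/2)^n$, where $x_J$ remains bounded. Hence
\begin{equation}\label{asym}
n!\,p\,N(K)=X^n+\bo(K^{n-2}).
\end{equation}

Let $k$ belong to the $K$-chain, with $K\geq2p$. Then $k_+>k_-$ by Theorem~\ref{E}, and we may write $k=(1-\tau)k_-+\tau k_+$ with $\tau=(k-k_-)/(k_+-k_-)\in[0,1]$. Since $k_-=N(K-1)+1$ and $k_+=N(K)$, we obtain from~\eqref{asym}
\[
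n!\,p\,k=(1-\tau)(X-1)^n+\tau X^n+\bo(K^{n-2})=(X-1+\tau)^n+\bo(K^{n-2}).
\]
The number $z=(n!\,p\,k)^{1/n}$ therefore equals $X-1+\tau+\bo(1/K)$, that is,
\[
K+\frac{n-1}{2}=z+\frac{p+1-2\tau}{2}+\bo(1/z).
\]
The square of the left-hand side is $\lambda_k+(n-1)^2/4$, and so
\[
\lambda_k=z^2+(p+1-2\tau)z+\bo(1),
\]
which is the stated formula. The extreme values of $c(p,k)$ correspond to $\tau=0$ and $\tau=1$.\qed

\end{document}
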